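\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\begin{document}
\title{Quantum groups of higher rank and the classical limit of $q$-zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complete asymptotic expansion as $q\to1$, valid after meromorphic continuation, is proved for a class of multiple $q$-zeta-functions. It gives the classical limit of the spectral zeta-function of $G_q$ for every simply connected compact simple Lie group $G$, with a single correction term. A functional relation for this function is derived. The Shintani zeta-functions whose $q$-analogues need no correction term are classified.
\end{abstract}

\section{Introduction}
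Let $G$ be a simply connected compact simple Lie group of rank $r$. The coordinate ring of the quantum group $G_q$ has the Peter--Weyl decomposition
$$A(G_q)=\bigoplus_\lambda V_\lambda\otimes V_\lambda^*$$
over the dominant weights. Fix a non-trivial irreducible representation $V$, with weight multiplicities $m_\mu$. There is a central element of $U_q(\mathfrak g)$ which acts on $V_\lambda$ by $\sum_\mu m_\mu q^{2(\mu,\lambda+\rho)}$ (\cite[\S3.13]{VY}; see \cite{Le} for the relation to Laplacians). After normalization it is a Casimir operator with eigenvalues
$$C_\lambda=\frac{1}{(q-q^{-1})^2}\sum_\mu m_\mu\bigl(q^{2(\mu,\lambda+\rho)}-1\bigr).$$
As $q\to1$ these tend to $\kappa|\lambda+\rho|^2$, where $\sum m_\mu(\mu,x)^2=2\kappa|x|^2$. The quantum and classical spectral zeta-functions are
\begin{equation}\label{Z}
Z(s:G_q)=\sum_\lambda\frac{(\dim V_\lambda)^2}{C_\lambda^{\,s}},\qquad
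Z(s:G)=\sum_\lambda\frac{(\dim V_\lambda)^2}{(\kappa|\lambda+\rho|^2)^s}.
\end{equation}

The case $G=SU(2)$, $V=\C^2$ led Ueno and Nishizawa \cite{UN} to a $q$-Hurwitz zeta-function. With $[x]_q=(1-q^x)/(1-q)$, they proved that, after continuation in $s$,
\begin{equation}\label{UN}
\lim_{q\to1-0}\Bigl\{\sum_{k\ge0}\frac{q^{s(k+1)}}{[k+z]_q^s}
+\frac{(q-q^2)^sq^{-zs}}{\log q}\frac{\pi}{\sin\pi s}\Bigr\}=\zeta(s,z)
\end{equation}
for $s\ne1,2,\dots$. This raises two questions. What replaces the correction term for a multiple series such as (\ref{Z})? And when can the power of $q$ in the numerator be chosen so that no correction is needed?

A $q$-analogue which needs no correction is called \emph{true}. Kaneko, Kurokawa and Wakayama \cite{KKW} found one for the Riemann zeta-function, and Kawagoe, Wakayama and Yamasaki \cite{KWY} classified them in the Hurwitz case. Yamasaki \cite{Y1,Y2} treated the Barnes zeta-functions, and Zhao \cite{Zh} constructed true $q$-analogues of the Euler--Zagier functions (see also \cite{TS} for the continuation). On the spectral side, zeta-functions have been continued in rank one \cite{EIS,Ma1}, and spectral dimensions are known for quantized irreducible flag manifolds \cite{Ma2}. We know of no limit theorem beyond the domain of convergence for (\ref{Z}) with $r\ge2$, or for general products of linear forms.

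Our main result, Theorem \ref{main}, answers the first question to all orders in $\log q$, for a class which contains all these series (with real shifts $z$). Each face of the cone of summation contributes a series of corrections, whose leading coefficient is a classical zeta-function times an integral of beta type. For (\ref{Z}) all the corrections but one cancel (Theorem \ref{spec}). Theorem \ref{true} answers the second question for Shintani zeta-functions and exponents affine in $s$.

Several of the tools are old. Expansions of convergent lattice sums with singular summands appear in numerical integration \cite{Ly,VH}, and the Mellin transform is a standard approach to $q$-series \cite{Ka}. The sectors and auxiliary exponents of section 3 are those of Hepp \cite{He} and Speer \cite{Sp}, and the answer has the shape of the expansion by regions \cite{BS}. The continuation of the classical series is known \cite{Sh,Es}, and that of our beta integrals follows \cite{BFP}. What carries us beyond the domain of convergence is the observation that a \emph{complete} expansion survives analytic continuation as soon as the continued function is bounded by some power of $|\log q|$.

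Section 2 defines the $q$-zeta-functions and proves such a bound. In section 3 we expand them where they converge, and in section 4 we deduce the main theorem. Section 5 gives the classical limit of (\ref{Z}) and a functional relation for it. The last section classifies the true $q$-analogues.

\section{The multiple $q$-zeta-functions}
We put $q=e^{-h}$ with $h>0$, $\delta=2\pi\ii/\log q$, $\N=\{0,1,\dots\}$ and $R=\{1,\dots,r\}$. We fix $z\in(0,\infty)^r$, write $x_J=(x_i)_{i\in J}$, and denote unit vectors by $e_i$.

Consider a finite sum $g(x)=\sum c_\mu e^{-\langle\mu,x\rangle}$ with $c_\mu$ real and $\mu\in[0,\infty)^r$. Let $S\ne\emptyset$ index the variables on which it depends. We call $g$ \emph{admissible} if
\begin{enumerate}
\item[(i)] its continuous extension to $[0,\infty]^S$ is positive outside the origin;
\item[(ii)] its Taylor series begins with a homogeneous polynomial $P$ of degree $k\ge1$ which is positive on $[0,\infty)^S\setminus\{0\}$.
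\end{enumerate}
An example is $1-e^{-L(x)}$, where $L\neq0$ is a linear form with non-negative coefficients. The function $\tilde g(\epsilon,x)=\epsilon^{-k}g(\epsilon x)$ is entire. For $\epsilon\ge0$ and $x\in[0,\infty)^r$ its derivatives are polynomially bounded, and
\begin{equation}\label{size}
g(x)\asymp\min(1,|x_S|)^k,\qquad \tilde g(\epsilon,x)\asymp\min(\epsilon^{-1},|x_S|)^k .
\end{equation}

Let $g_1,\dots,g_p$ be admissible, with data $S_j,P_j,k_j$. For $s\in\C^p$, $t\in\C^r$ and $J\subset R$ put
$$F_0(x)=\prod_jg_j(x)^{-s_j},\qquad F(x)=e^{-\langle t,x\rangle}F_0(x),\qquad d_J=\sum_{S_j\subset J}k_js_j .$$
The object of our study is
\begin{equation}\label{def}
\zeta(s,t,z:q)=h^{d_R}\sum_{n\in\N^r}F\bigl(h(n+z)\bigr).
\end{equation}
It converges for all $s$ when $\Re t>0$, that is, when every $\Re t_i>0$. Its termwise limit is $\sum_n\prod_jP_j(n+z)^{-s_j}$.

Let $\Lambda_i\subset[0,\infty)$ be the additive monoid generated by the $i$-th coordinates of the exponents $\mu$ of all the $g_j$. It contains $0$ and is locally finite. Put
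$$\Omega=\{t\in\C^r:\ t_i\notin-\Lambda_i\ \mbox{for all }i\}.$$
We call $s$ \emph{generic} if no sum $\sum_{j\in T}k_js_j$ with $T\ne\emptyset$ is an integer. Both $\Omega$ and the set of generic points are open and connected.

We continue (\ref{def}) in $t$ by means of difference operators. A \emph{term of level} $\lambda\in\prod\Lambda_i$ is a function
$$Q(s)\,e^{-\langle\lambda,x\rangle}\prod_jg_j^{-s_j-l_j}\qquad(Q\mbox{ a polynomial},\ l\in\N^p).$$
The operator $\partial_i+c$ sends it to $c-\lambda_i$ times itself, plus terms of levels $\lambda'\ge\lambda$ with $\lambda_i'>\lambda_i$. Fix $N>0$ and let
$$\mathcal D_i=\prod_{c\in\Lambda_i,\ c<N}(\partial_i+c),$$
an operator of order $N_i$, say. Applying the factors in increasing order of $c$, we find for each $K\subset R$ that
\begin{equation}\label{D}
\Bigl(\prod_{i\in K}\mathcal D_i\Bigr)F_0\ \mbox{ is a finite sum of terms with $\lambda_i\ge N$ for all $i\in K$.}
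\end{equation}
Now write
$$\prod_{i}\prod_{c\in\Lambda_i,\ c<N}(1-q^cw_i)\cdot\sum_nF_0(h(n+z))w^n=\sum_np_nw^n .$$
To estimate $p_n$, let $K=\{i:n_i\ge N_i\}$. We multiply out the factors with $i\notin K$, and note that $hn_i$ is bounded for these $i$ when $h$ is. The factors with $i\in K$ act as difference operators inside the orthant, and
$$u(x+he_i)-q^cu(x)=q^c\int_0^he^{cv}\bigl((\partial_i+c)u\bigr)(x+ve_i)\,dv .$$
Hence (\ref{size}) and (\ref{D}) give $p_n=O(h^{-A}q^{N(n_1+\dots+n_r)})$ for some $A$, uniformly for bounded $s$ and $h$. With $w_i=q^{t_i}$, the series $\sum p_nw^n$ is therefore holomorphic for $\Re t_i>-N$, and it is $O(h^{-A-r})$ on compact sets. On a compact subset of $\Omega$ we also have $|1-q^{t_i+c}|\asymp h$ for small $h$. As $N$ is arbitrary, we have proved

\begin{prop}\label{growth}
The function $\zeta(s,t,z:q)$ is meromorphic on $\C^p\times\C^r$, with poles only where some $t_i\in-\Lambda_i+\delta\Z$. For each compact subset of $\C^p\times\Omega$ there is an $A$ such that it is $O(h^{-A})$ on that set as $h\to+0$.
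\end{prop}

\section{The Mellin--Barnes expansion}
We write $u(h)\sim\sum_J\sum_{m\ge0}u_{J,m}(h)$ with the following meaning. For every compact set of parameters and every $N$, the sum over $m<M$ differs from $u(h)$ by $O(h^N)$, uniformly as $h\to+0$, whenever $M$ is large enough.

Assume $\Re t>0$. We introduce auxiliary exponents $a\in\C^r$ and put
$$\Sigma(h)=h^r\sum_{n\in\N^r}(x^{-a}F)\bigl(h(n+z)\bigr),\qquad b_J=d_J+\sum_{i\in J}(a_i-1).$$
We shall show that $\Sigma$ has an expansion, identify its coefficients, and then set $a=0$.

\medskip\noindent\emph{Existence of the expansion.}
Take a smooth $\theta\ge0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a permutation $\pi$ of $R$ let $\Theta_\pi=\prod_{i<j}\theta(x_{\pi(i)}/x_{\pi(j)})$. Then $\sum\Theta_\pi\ge1$, and the functions $\chi_\pi=\Theta_\pi/\sum\Theta_{\pi'}$ form a partition of unity. It suffices to treat $\pi=\mathrm{id}$.

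Put $x_i=y_iy_{i+1}\cdots y_r$ and $b_l=b_{\{1,\dots,l\}}$. The function $\chi_{\rm id}$ is smooth in $y\in[0,\infty)^r$, and it vanishes if $y_l\ge2$ for some $l<r$. If $l=\max S_j$, then $g_j(x)=x_l^{k_j}\tilde g_j(x_l,x_{S_j}/x_l)$. The coordinates of $x_{S_j}/x_l$ are monomials in $y_1,\dots,y_{r-1}$, and one of them is $1$. By (\ref{size}),
$$\chi_{\rm id}\,x^{-a}F=\psi(y)\prod_ly_l^{-b_l-l},$$
where $\psi$ is smooth on $[0,\infty)^r$, independent of $a$ and holomorphic in $(s,t)$. All derivatives of $\psi$ decay exponentially, with bounds polynomial in $|\Im t|$.

Integration by parts shows that $\hat\psi(w)=\int\psi(y)\prod y_l^{w_l-1}dy$ is $\prod\Gamma(w_l)$ times an entire function. It also shows that $\hat\psi$ and its residues decrease rapidly in vertical strips, away from the poles. Changing variables, we have
\begin{equation}\label{int}
\int_{(0,\infty)^r}\chi_{\rm id}\,x^{-a}F\,dx=\hat\psi(-b_1,\dots,-b_r)\qquad(\Re b_l<0).
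\end{equation}

Let $(s,a)$ range over a large ball, and choose $0<\gamma_1<\dots<\gamma_r$ with $\gamma_1>\Re b_l$ for all $l$. Put $v_0=0$, $\mathcal M_0=\hat\psi(-b_1,\dots,-b_r)$ and
\begin{multline*}
\mathcal M_l=\frac1{(2\pi\ii)^l}\int_{\Re v_i=\gamma_i}
\hat\psi(v_1-b_1,\dots,v_l-b_l,\,v_l-b_{l+1},\dots,v_l-b_r)\\
\times\prod_{i\le l}\zeta(1+v_i-v_{i-1},z_i)\;h^{-v_l}\,dv_1\cdots dv_l ,
\end{multline*}
where $\zeta(\cdot,z_i)$ is the Hurwitz zeta-function. Since $\prod y_l^{v_l+l}=\prod x_l^{1+v_l-v_{l-1}}$, Mellin inversion shows that $\chi_{\rm id}$ contributes exactly $\mathcal M_r$ to $\Sigma(h)$.

In $\mathcal M_l$ we move $v_l$ to a line $\Re v_l=-N$ free of poles. This is allowed because the Hurwitz function grows polynomially in vertical strips. The new integral is $O(h^N)$, and the pole $v_l=v_{l-1}$ contributes $\mathcal M_{l-1}$. The other poles are $v_l=b_k-m$ with $k\ge l$ and $m\in\N$. They are simple outside the union $\mathcal H$ of the hyperplanes
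$$b_J-b_K\in\Z\qquad(K\subsetneq J\subset R),$$
and each contributes $h^{m-b_k}$ times a coefficient independent of $h$ and of the $\gamma_i$. Descending from $l=r$ to $l=1$ and summing over $\pi$, we get, outside $\mathcal H$,
\begin{equation}\label{ex}
\Sigma(h)\sim\sum_{J\subset R}\sum_{m\ge0}\hat c_{J,m}(s,t,a)\,h^{m-b_J}.
\end{equation}
By construction the coefficients are meromorphic, and holomorphic outside $\mathcal H$. Moreover $\hat c_{R,m}$ can be singular only where $b_R-b_K\in\Z$ for some $K\ne R$.

\medskip\noindent\emph{The coefficients.}
From now on $I$ and $J$ denote complementary subsets of $R$. Consider the Taylor expansion at $\epsilon=0$ of
\begin{equation}\label{H}
H_J(\epsilon,x)=\epsilon^{d_J}F(\epsilon x_J,x_I)=\sum_mF_{J,m}(x)\epsilon^m .
\end{equation}
Each $F_{J,m}$ is a finite sum of products
\begin{equation}\label{prod}
Q(s,t)\cdot\Bigl(x_J^\alpha\prod_{S_j\subset J}P_j^{-s_j-l_j}\Bigr)\cdot
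\Bigl(e^{-\langle t_I+\lambda,x_I\rangle}\prod_{S_j\not\subset J}g_j(0,x_I)^{-s_j-l_j}\Bigr)
\end{equation}
with $Q$ a polynomial, $\alpha\in\N^J$, $l\in\N^p$ and $\lambda\in\prod_{i\in I}\Lambda_i$. The restrictions $g_j(0,x_I)$ which occur here are again admissible.

Fix $J$ and $M$, and let $(s,t)$ range over a small ball. Suppose that $0\le\epsilon\le1$ and that $x_i\ge z_i$ for $i\in J$. By (\ref{size}), $\tilde g_j(\epsilon,x_J)$ has a positive lower bound if $S_j\subset J$. If $i\in S_j\cap I$, then $g_j(\epsilon x_J,x_I)$ is at least a constant times $\min(1,x_i)^{k_j}$. So the derivatives of $H_J$ in $(\epsilon,x_I)$ of order at most $M+r+1$ are
$$O\Bigl(\prod_{i\in J}x_i^A\prod_{i\in I}(1+x_i^{-A})e^{-cx_i}\Bigr)$$
for some $A,c>0$.

Now take $\Re a_i$ very large for $i\in J$, and $-\Re a_i$ very large for $i\in I$. We have
$$h^{b_J}\Sigma(h)=\sum_{x_J\in z_J+\N^J}\ h^{|I|}\sum_{x_I\in h(z_I+\N^I)}x^{-a}H_J(h,x).$$
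Extended by zero, the summand is a function of class $C^{M+r+1}$ on $\mathbb R^I$ with integrable derivatives. By Poisson summation, the inner Riemann sum differs from the integral by $O(h^M\prod_{i\in J}x_i^{A-\Re a_i})$, and this error is summable. Taylor's formula in $\epsilon$ then expands $h^{b_J}\Sigma(h)$ up to $O(h^M)$. For our choice of $a$ we also have $\Re(b_J-b_K)>M$ for all $K\ne J$. Comparison with (\ref{ex}) gives, for $m<M$,
\begin{equation}\label{coef}
\hat c_{J,m}=\sum_{x_J\in z_J+\N^J}\int_{(0,\infty)^I}x^{-a}F_{J,m}(x)\,dx_I .
\end{equation}
This holds on an open set, and $M$ is arbitrary. Hence every $\hat c_{J,m}$ is the continuation of the right-hand side.

\medskip\noindent\emph{The value $a=0$.}
Let $s$ be generic. Each product (\ref{prod}) contributes to (\ref{coef}) a series times an integral, and we claim that both are holomorphic at $a=0$. For the integral, apply (\ref{int}) to the restricted family. At $a=0$ each of its $b_l$ is either a non-integer or equal to $-l$, so no pole of $\hat\psi$ is met. In the series, a variable which occurs in no $P_j$ splits off the factor $\zeta(a_i-\alpha_i,z_i)$. What remains is the coefficient $\hat c_{R,0}$ of a family in which every variable occurs. For such a family no $b_R-b_K$ with $K\ne R$ is an integer when $a$ is integral. This proves the claim.

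We write $c_{J,m}(s,t,z)$ for the value of $\hat c_{J,m}$ at $a=0$. In particular
\begin{equation}\label{lead}
c_{J,0}=\zeta_J(s,z)\,B_I(s,t),
\end{equation}
where $\zeta_J$ and $B_I$ are the continuations, just constructed, of
$$\sum_{n\in\N^J}\prod_{S_j\subset J}P_j(n+z_J)^{-s_j},\qquad
\int_{(0,\infty)^I}e^{-\langle t_I,x_I\rangle}\prod_{S_j\not\subset J}g_j(0,x_I)^{-s_j}dx_I .$$
Here $\zeta_\emptyset=B_\emptyset=1$, and $c_{\emptyset,m}=0$ for $m>0$. If every variable occurs in some $g_j$, then $\zeta_R$ is the usual continuation of the termwise limit of (\ref{def}).

The points $a=(u,\dots,u)$ with $u\ne0$ small lie outside $\mathcal H$. The remainders in (\ref{ex}) are holomorphic at $u=0$, so the maximum principle extends their estimates to $u=0$. We conclude:

\begin{prop}\label{conv}
For generic $s$ and $\Re t>0$,
\begin{equation}\label{exp}
\zeta(s,t,z:q)\sim\sum_{J\subset R}\sum_{m\ge0}c_{J,m}(s,t,z)\,h^{\,d_R-d_J-|I|+m}.
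\end{equation}
\end{prop}

It remains to continue the coefficients in $t$. Put $B=B_R$ and
$$B^*(s,t)=B(s,t)\Big/\prod_{J\ne\emptyset}\Gamma(|J|-d_J).$$
By (\ref{int}), $B^*$ is holomorphic for all $s$ when $\Re t>0$, with polynomial growth in $\Im t$. We may assume that the functions $1-e^{-x_i}$ are among the $g_j$, since their exponents can be set to $0$ in $B^*$ afterwards. If all $\Re s_j$ are very negative, integration by parts then produces no boundary terms, and (\ref{D}) gives
$$B(s,t)\prod_i\prod_{c\in\Lambda_i,\ c<N}(t_i+c)=\sum Q(s)\,B(s+l,t+\lambda),$$
a finite sum in which all $\lambda_i\ge N$. This continues $B^*$ meromorphically to $\C^p\times\Omega$, with possible poles only along connected hypersurfaces (hyperplane)$\,\times\,\Omega$. There are none for $\Re t>0$, so there are none at all. The identity also preserves polynomial growth for generic $s$, and the maximum principle gives it for the other $s$. This proves

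\begin{prop}\label{beta}
The function $B^*$ is holomorphic on $\C^p\times\Omega$. It grows at most polynomially in $|\Im t|$ when $s$ and $\Re t$ are bounded and each $t_i$ keeps a fixed distance from $-\Lambda_i$.
\end{prop}

Applying this to the integrals from (\ref{prod}), we see that every $c_{J,m}$ is meromorphic on $\C^p\times\Omega$ and holomorphic there for generic $s$.

\section{Classical limit}
We need a form of the two-constants theorem. Let $U\subset\C^n$ be a domain, $U_0\subset U$ a non-empty open set, and $K\subset U$ compact. Then there are compact sets $K_0\subset U_0$ and $K_1\subset U$, with $K\cup K_0\subset K_1$, and a number $\vartheta\in(0,1)$ such that
\begin{equation}\label{two}
\sup_K|u|\le\bigl(\sup_{K_0}|u|\bigr)^{\vartheta}\bigl(\sup_{K_1}|u|\bigr)^{1-\vartheta}
\end{equation}
for all $u$ holomorphic near $K_1$. Indeed, let $M(\varrho)$ be the maximum of $|u|$ on the ball of radius $\varrho$ about a point. Hadamard's three circles theorem, applied on the complex lines through that point, gives $M(2\varrho)^2\le M(\varrho)M(4\varrho)$. Iteration along finitely many chains of balls from $U_0$ to $K$ gives (\ref{two}).

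Let $U$ be the set of $(s,t)$ with $s$ generic and $t\in\Omega$, and let $U_0$ be the part where $\Re t>0$. Let $u_M$ be the remainder in (\ref{exp}) after the terms with $m<M$. By Proposition \ref{growth}, $u_M=O(h^{-A})$ on $K_1$. The essential point is that $A\ge0$ can be chosen independently of $M$, since the real parts of the exponents in (\ref{exp}) are bounded below on $K_1$. By Proposition \ref{conv}, $u_M=O(h^N)$ on $K_0$ for any given $N$, once $M$ is large. Therefore $u_M=O(h^{\vartheta N-A})$ on $K$, and we arrive at the main result.

\begin{thm}\label{main}
For every admissible family, all generic $s\in\C^p$ and all $t\in\Omega$,
$$\zeta(s,t,z:q)\sim\sum_{I\sqcup J=R}h^{\,d_R-d_J-|I|}
\Bigl\{\zeta_J(s,z)B_I(s,t)+\sum_{m\ge1}c_{J,m}(s,t,z)h^m\Bigr\}$$
locally uniformly, where $c_{J,m}$ is the continuation of (\ref{coef}) to $a=0$. In particular,
$$\lim_{q\to1-0}\Bigl\{\zeta(s,t,z:q)-{\sum_{J\ne R,\ m}}'\,c_{J,m}\,h^{\,d_R-d_J-|I|+m}\Bigr\}=\zeta_R(s,z),$$
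where the prime selects the finitely many exponents of real part $\le0$.
\end{thm}

\begin{rem}\rm
The theorem determines the expansion at every $s$. The point $s+(u,\dots,u)$ is generic for small $u\ne0$, and the left-hand side is entire in $s$. By Cauchy's formula it suffices to replace each term by the constant term of its Laurent series in $u$, which may contain powers of $\log h$. Cauchy's formula also allows differentiation in $t$, and this inserts polynomial weights in (\ref{def}).
\end{rem}

\begin{rem}\rm
For $r=p=1$ and $g=1-e^{-x}$ we have
\begin{equation}\label{euler}
B(s,t)=\frac{\Gamma(t)\Gamma(1-s)}{\Gamma(1+t-s)} .
\end{equation}
At $t=s$ this is $\pi/\sin\pi s$, and we recover (\ref{UN}) for $z>0$, $s\notin\Z$. The family $g_\alpha=1-e^{-2(\alpha,x)}$, indexed by the positive roots, gives the series $\sum_\lambda(\dim_qV_\lambda)^{-s}$. Its $\zeta_J$ are the Witten zeta-functions of the semisimple parts of the Levi subgroups, up to elementary factors.
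\end{rem}

\section{The spectral zeta-function and its functional relation}
Write $x=\sum x_i\varpi_i$ in terms of the fundamental weights, so that the weight lattice $X$ is $\Z^r$. Then $\lambda+\rho$ runs over $z+\N^r$ with $z=(1,\dots,1)$. Let $W$ be the Weyl group and $n_+$ the number of positive roots, so that $\dim G=r+2n_+$. Put
$$D(x)=\prod_{\alpha>0}\frac{(x,\alpha)}{(\rho,\alpha)},\qquad
f(x)=\sum_\mu m_\mu\bigl(e^{-2(\mu,x)}-1\bigr),\qquad \Phi=D^2f^{-s}.$$
Since $\sum m_\mu\mu=0$, convexity gives $f(x)>0$ for $x\ne0$, and $f(x)=4\kappa|x|^2+O(|x|^3)$.

Let $\mu_0$ be the lowest weight of $V$, and let $\tau_i=-2(\mu_0,\varpi_i)>0$. Then
$$g(x)=e^{-\langle\tau,x\rangle}f(x)=\sum_\mu m_\mu e^{-2(\mu-\mu_0,x)}-(\dim V)e^{-\langle\tau,x\rangle}$$
has non-negative exponents, and $g\ge1$ if some $x_i=\infty$. So $g$ is admissible, with $S=R$ and $k=2$. By Weyl's dimension formula,
\begin{equation}\label{ZD}
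Z(s:G_q)=\Bigl(\frac{q^{-1}-q}{h}\Bigr)^{2s}h^{-2n_+}\,D(\partial_t)^2\zeta(s,t,z:q)\Big|_{t=s\tau}.
\end{equation}
This is meromorphic in $s$, with poles in the discrete set
$$\Pi_q=\{s:\ s\tau_i\in-\Lambda_i+\delta\Z\mbox{ for some }i\}.$$
The set $E=\Pi_q\cap\mathbb R\subset(-\infty,0]$ does not depend on $q$.

Put $E'=\frac12(\dim G+\N)$ and
$$Y(s)=\int_{(0,\infty)^r}D(x)^2f(x)^{-s}dx\qquad(0<\Re s<\tfrac12\dim G).$$
This is $D(\partial_t)^2B(s,t)$ at $t=s\tau$. By Proposition \ref{beta}, the poles of $D(\partial_t)^2B$ in $\C\times\Omega$ lie on $2s\in\Z$. There is none with $2s<\dim G$, because the integral converges there when $\Re t>0$. Hence $Y$ continues holomorphically outside $E\cup E'$.

We apply Theorem \ref{main} to (\ref{ZD}), for $s\notin E$ and $2s\notin\Z$. We have $d_R=2s$, and $d_J=0$ for $J\ne R$. Also $D(\partial_t)^2H_R=\epsilon^{2n_+}D(x)^2H_R$. Therefore
\begin{equation}\label{ZA}
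\Bigl(\frac{h}{\sinh h}\Bigr)^{2s}Z(s:G_q)\sim\sum_{m\ge0}Z_m(s)h^m+4^sh^{2s-\dim G}\sum_{m\ge0}A_m(s)h^m .
\end{equation}
Here $A_0=Y$, and $Z_m$ is the continuation of the sum over $\nu\in z+\N^r$ of the coefficient of $\epsilon^m$ in $D(\nu)^2(f(\epsilon\nu)/4\epsilon^2)^{-s}$. In particular $Z_0(s)=Z(s:G)$.

We claim that $A_m=0$ for $m\ge1$. By analytic continuation we may assume $\Re s>0$. The function $\Phi$ is $W$-invariant and vanishes on the walls away from the origin. So $A_m$ is the coefficient of $h^{m-r}$ in
$$|W|^{-1}\sum_{\nu\in X\setminus0}\Phi(h\nu),$$
and we must show that $h^{-r}$ is the only integral power in the expansion of this sum.

Let $\chi$ be smooth, compactly supported and equal to $1$ near the origin. Write $\Phi=\chi\sum_{m<M}\Phi_m+\Psi$, where $\Phi_m$ is the homogeneous term of degree $2n_+-2s+m$ in the expansion of $\Phi$ at $0$. For large $M$, the function $\Psi$ vanishes at $0$ and has as many continuous, exponentially decaying derivatives as we wish. By Poisson summation it contributes ${\rm const}\cdot h^{-r}+O(h^N)$. Next let $e\notin\Z$ be the degree of $\Phi_m$, and let $u(h)=\sum_{\nu\ne0}\chi(h\nu)\Phi_m(\nu)$. The function $(x\cdot\nabla\chi)\Phi_m$ is smooth with compact support, so Poisson summation gives
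$$hu'(h)={\rm const}\cdot h^{-e-r}+O(h^N)$$
for every $N$. Integrating, we see that the contribution $h^eu(h)$ of $\chi\Phi_m$ contains only the powers $h^{-r}$ and $h^e$. This proves the claim.

Let us therefore put
$$Z^*(s:G_q)=Z(s:G_q)-\frac{(q^{-1}-q)^{2s}}{(-\log q)^{\dim G}}\,Y(s).$$
By (\ref{ZA}), it converges uniformly on small circles about any point outside $E\cup E'$. It is holomorphic inside them for small $h$, so it converges at the centre too. We have shown

\begin{thm}\label{spec}
The function $Z(s:G_q)$ is meromorphic on $\C$ with poles in $\Pi_q$, and
$$\lim_{q\to1-0}Z^*(s:G_q)=Z(s:G)\qquad(s\notin E\cup E').$$
For $s\notin E$ and $2s\notin\Z$ we have $Z^*(s:G_q)\sim(\sinh h/h)^{2s}\sum_{m\ge0}Z_m(s)h^m$.
\end{thm}

We now fix $q$ and look for an exact formula. Put
$$Y(s,\eta)=|W|^{-1}\int_{\mathbb R^r}\Phi(x)e^{-\ii(\eta,x)}dx .$$
This is the average over $w\in W$ of $D(\partial_t)^2B(s,t)$ at $t_i=s\tau_i+\ii(w\eta,\varpi_i)$, which continues it in $s$. Let $\eta$ run over $(2\pi/h)X^*$, where $X^*$ is the coroot lattice, and let $U=\{\Re s<n_+\}\setminus\Pi_q$. On compact subsets of $U$, the function $Y(s,\eta)$ is holomorphic and of polynomial growth in $\eta$. This follows from Proposition \ref{beta} and Cauchy's estimates, with the maximum principle at the points $2s\in\Z$.

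Split $Y(s,\eta)=Y_1+Y_2$ according to $\Phi=\chi\Phi+(1-\chi)\Phi$. The part $Y_1$ is holomorphic for $\Re s<n_+$, and $\partial^\alpha(\chi\Phi)=O(|x|^{2n_+-2\Re s-|\alpha|})$. Cutting the integral smoothly at $|x|=1/|\eta|$ and integrating the outer piece by parts, we get
$$Y_1=O(|\eta|^{2\Re s-2n_+-r}).$$
So $Y_2$ too has polynomial growth on compact subsets of $U$. For $\Re s>0$ it is the Fourier transform of a Schwartz function. By (\ref{two}) it decreases rapidly throughout $U$.

Consequently $\sum_\eta Y(s,\eta)$ converges absolutely and locally uniformly on $U$. For $0<\Re s<n_+$, the function $\Phi$ is continuous and exponentially decaying, and $\Phi(0)=0$. Poisson's formula applies there, and analytic continuation gives

\begin{thm}
For $\Re s<n_+$ and $s\notin\Pi_q$,
$$Z^*(s:G_q)=\frac{(q^{-1}-q)^{2s}}{(-\log q)^{\dim G}}\sum_{\xi\in X^*\setminus0}Y\Bigl(s,\frac{2\pi\xi}{\log q}\Bigr).$$
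\end{thm}

This is the counterpart for $G_q$ of \cite[Theorem 3]{UN}, whose terms are proportional to the values of (\ref{euler}) at $t=s+\delta l$.

\section{True $q$-analogues of Shintani zeta-functions}
Let $L_j=\sum_i\omega_{ij}x_i$ $(1\le j\le p)$ be non-zero linear forms with $\omega_{ij}\ge0$. Suppose that each set $T_i=\{j:\omega_{ij}>0\}$ is non-empty. Put $T_I=\bigcup_{i\in I}T_i$ and $\sigma_i=\sum_{j\in T_i}s_j$. For $g_j=1-e^{-L_j}$, the function (\ref{def}) equals
$$\sum_{n\in\N^r}\frac{q^{\langle t,n+z\rangle}}{[L_1(n+z)]_q^{s_1}\cdots[L_p(n+z)]_q^{s_p}}$$
up to a factor tending to $1$, and $\zeta_R(s,z)$ is the Shintani zeta-function.

Let $\varphi:\C^p\to\C^r$ be affine, with no component $\varphi_i$ a constant in $-\Lambda_i$. We say that $\varphi$ is \emph{true} if, for every $z\in(0,\infty)^r$,
\begin{equation}\label{tr}
\lim_{q\to1-0}\zeta(s,\varphi(s),z:q)=\zeta_R(s,z)
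\end{equation}
for almost all $s\in\C^p$.

\begin{thm}\label{true}
The map $\varphi$ is true if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] For each $i$ the non-zero $\omega_{ij}$ have a common value $\omega_i$, and $\varphi_i(s)=\omega_i(\sigma_i-\nu_i)$ with a positive integer $\nu_i$.
\item[(b)] Any two of the sets $T_i$ are nested or disjoint.
\item[(c)] Suppose that $i,i_1,\dots,i_k$ are distinct and that $T_{i_1},\dots,T_{i_k}$ are pairwise disjoint subsets of $T_i$. Then $\mu=\nu_i-\nu_{i_1}-\dots-\nu_{i_k}$ is non-zero, and it is positive if these subsets do not cover $T_i$.
\end{enumerate}
In that case (\ref{tr}) holds at every generic $s$.
\end{thm}

For $p=1$, the Barnes case, the conditions say that the $\nu_i$ are distinct positive integers. The choice in \cite{Y1} is $\nu_i=\nu+i-1$. For $L_j=x_1+\dots+x_j$ they say that $\nu_1>\dots>\nu_r>0$, so the function of \cite{Zh} and its shifts considered there are the only true ones of this form. Condition (b) fails for Tornheim's forms $x_1,\ x_2,\ x_1+x_2$, and for the positive roots of every irreducible root system of rank at least $2$. For these multivariable zeta-functions no affine exponent removes the corrections.

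We prove the theorem in four steps.

\medskip\noindent\emph{Step 1. If $\varphi$ is true, then $B_I(s,\varphi(s))\equiv0$ for all $I\ne\emptyset$.}

The exponent of $c_{J,m}$ in Theorem \ref{main} is $\sum_{j\in T}s_j+n$, where $T=T_I$ and $n=m-|I|$. Let $C_{T,n}$ be the sum of the coefficients with given $T\ne\emptyset$ and $n$. For almost all $s$, different pairs $(T,n)$ have different exponents. A finite combination of distinct powers of $h$, with exponents of negative real part, is bounded only if it is zero. So $C_{T,n}$ vanishes almost everywhere on a half-space, and hence identically.

Fix $I$, and put $T=T_I$ and $I^*=\{i:T_i\subset T\}$. If $T_{I'}=T$, then $I'\subset I^*$. The forms in the first bracket of (\ref{prod}) for $I'$ are the $L_j$ with $j\notin T$, and they contain no variable from $I^*$. So each term of $c_{R\setminus I',m}$ depends on $z_{I^*}$ only through a factor
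$$\prod_{i\in I^*\setminus I'}\zeta(-\alpha_i,z_i).$$
As $\zeta(-\alpha,z)$ is a polynomial of degree $\alpha+1$, these factors are linearly independent for different $(I',\alpha)$. Thus the contribution of each $I'$ to $C_{T,-|I|}$ vanishes separately. That of $I$ is $\zeta_JB_I$, by (\ref{lead}), and $\zeta_J\not\equiv0$. This proves the assertion.

\medskip\noindent\emph{Step 2. Necessity of (a) and (b).}

Take $I=\{i\}$. On the hyperplane $\sigma_i=1$ the function $(1-\sigma_i)B_I$ equals $\prod_{j\in T_i}\omega_{ij}^{-s_j}\ne0$. This is clear for $\Re t_i>0$, and it extends to all $t_i\notin-\Lambda_i$ by Proposition \ref{beta}. By Step 1, $\varphi_i$ maps the hyperplane into $-\Lambda_i$. Hence $\varphi_i=c(\sigma_i-1)-\lambda$ with $\lambda\in\Lambda_i$ and $c\ne0$. On the $s_j$-axis, for $j\in T_i$, the function $\omega_{ij}B_I$ is (\ref{euler}) at $(s_j,t_i/\omega_{ij})$. It vanishes identically only if $\varphi_i/\omega_{ij}-s_j$ is a constant negative integer on that axis. This gives (a).

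After rescaling the variables in the integrals $B_I$, we may take all $\omega_i=1$ in them. Suppose that (b) fails for $I=\{i,i'\}$. Let $u,v,w$ be the sums of the $s_j$ over $T_i\setminus T_{i'}$, $T_{i'}\setminus T_i$ and $T_i\cap T_{i'}$. They are independent variables. At $u=v=\frac12$, $w=1$, the function $(2-u-v-w)B_I$ is holomorphic and takes the value
$$\int_0^1y^{-1/2}(1-y)^{-1/2}dy=\pi .$$
This follows for $\Re t>0$ from the substitution $x_I=\varrho(y,1-y)$, and for all $t\in\Omega$ from Proposition \ref{beta}. At such a point $\varphi_i$ and $\varphi_{i'}$ are not integers, which contradicts Step 1.

\medskip\noindent\emph{Step 3. Recursions, and necessity of (c).}

Write $\beta_I(s,\nu)$ for $B_I(s,t)$ at $t_i=\sigma_i-\nu_i$. It is the continuation in $(s,\nu)$ of
$$\int_{(0,\infty)^I}e^{\langle\nu,x\rangle}\prod_{j\in T_I}\bigl(e^{L_j(x)}-1\bigr)^{-s_j}dx_I\qquad(x_J=0),$$
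and it is holomorphic at generic $s$ and integral $\nu$. Let $\beta_{I,i}$ be $\beta_{I\setminus\{i\}}$ if $T_{I\setminus\{i\}}=T_I$, and $0$ otherwise. Identify $L_j$ with its vector of coefficients. Then
\begin{align}
\beta_I(s,\nu+L_j)&=\beta_I(s,\nu)+\beta_I(s-e_j,\nu)\qquad(j\in T_I),\label{r1}\\
\beta_{I,i}(s,\nu)&=\sum_{j\in T_i}s_j\,\beta_I(s+e_j,\nu+L_j)-\nu_i\beta_I(s,\nu)\qquad(i\in I).\label{r2}
\end{align}
The first identity is $e^L=1+(e^L-1)$, and the second comes from integrating $\partial_i$ of the integrand. Both hold when all $-\Re s_j$ and $\Re t_i$ are large, and so in general.

Call $i$ a \emph{leaf} of $I$ if the $L_j$ with $j\in T_i$ all have the same restriction to the variables $x_I$. Fix one such $j$, let $\nu_i$ be a positive integer, and put $\nu'=\nu-\nu_iL_j$. Since $\nu'_i=0$, formula (\ref{r2}) at $(s-le_j,\nu')$ reads
$$(\sigma_i-l)\,\beta_I(s-(l-1)e_j,\nu'+L_j)=\beta_{I,i}(s-le_j,\nu').$$
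Applying (\ref{r1}) $\nu_i-1$ times, we obtain for a leaf
\begin{equation}\label{leaf}
\beta_I(s,\nu)=\sum_{l=1}^{\nu_i}\binom{\nu_i-1}{l-1}\frac{\beta_{I,i}(s-le_j,\nu')}{\sigma_i-l}.
\end{equation}

In the situation of (c), take $I=\{i,i_1,\dots,i_k\}$ and remove the leaves $i_1,\dots,i_k$ in turn. With (\ref{euler}) and $|l|=l_1+\dots+l_k$, this gives
$$\beta_I=\sum_{l_1,\dots,l_k}\frac{\Gamma(\sigma_i-|l|-\mu)\,\Gamma(1-\sigma_i+|l|)}{\Gamma(1-\mu)}
\prod_{a=1}^k\binom{\nu_{i_a}-1}{l_a-1}\frac1{\sigma_{i_a}-l_a}.$$
If the $T_{i_a}$ do not cover $T_i$, then $\sigma_i,\sigma_{i_1},\dots,\sigma_{i_k}$ are independent variables. The products are linearly independent, so $\beta_I\equiv0$ forces $1/\Gamma(1-\mu)=0$, that is, $\mu>0$. If $\mu=0$, the sum factors as
$$\frac{\pi}{\sin\pi\sigma_i}\prod_{a=1}^k\ \sum_{l=1}^{\nu_{i_a}}\binom{\nu_{i_a}-1}{l-1}\frac{(-1)^l}{\sigma_{i_a}-l},$$
which is not identically zero, whether or not the $T_{i_a}$ cover $T_i$. So (c) follows from Step 1.

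\medskip\noindent\emph{Step 4. Sufficiency.}

Assume (a) and (b). We show by induction on $|I|\ge1$ that $\beta_I(s,\nu)\equiv0$ whenever the $\nu_i$ $(i\in I)$ are positive integers satisfying (c) within $I$.

Suppose first that $T_i$ is the disjoint union of $T_{i_1},\dots,T_{i_k}$ for some distinct indices in $I$. Subtracting (\ref{r2}) for $i$ from the sum of (\ref{r2}) for $i_1,\dots,i_k$ gives
$$\mu\,\beta_I=\sum_a\beta_{I,i_a}-\beta_{I,i}.$$
The right-hand side vanishes by induction, and $\mu\ne0$.

Suppose next that there is no such relation. Then the $T_i$ $(i\in I)$ are distinct, and every $\mu$ in (c) is positive. Choose $i\in I$ with $T_i$ minimal. By (b) it is a leaf, and $\nu'$ arises from $\nu$ by subtracting $\nu_i$ at those $i'$ with $T_{i'}\supset T_i$. These entries stay positive for $i'\neq i$, by (c).

We check that every $\mu$ for $\nu'$ on $I\setminus\{i\}$ is positive. Consider a disjoint family inside some $T_{i'}$. Its $\mu$ is unchanged if $T_{i'}\not\supset T_i$, or if a member of the family contains $T_i$. Otherwise all members are disjoint from $T_i$, and the new $\mu$ is the old $\mu$ of the family enlarged by $T_i$. So the induction hypothesis applies, and (\ref{leaf}) gives $\beta_I\equiv0$. This includes the case $|I|=1$, where $\beta_{I,i}=0$ by definition.

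Finally, write $F=e^{\sum\omega_i\nu_ix_i}\prod_j(e^{L_j}-1)^{-s_j}$ in (\ref{H}) and use
$$\frac{d}{du}(e^u-1)^{-s}=-s(e^u-1)^{-s}-s(e^u-1)^{-s-1}.$$
It follows that $c_{J,m}$ is a finite combination of the $\beta_I(s+l,\nu)$ with $l\in\N^p$, and that the coefficients are finite at generic $s$. Hence $c_{J,m}(s,\varphi(s),z)=0$ for all $J\ne R$ and all $m$. For generic $s$ we have $\varphi(s)\in\Omega$, so Theorem \ref{main} gives (\ref{tr}). This completes the proof of Theorem \ref{true}.

\begin{thebibliography}{99}
\bibitem{BS} M. Beneke and V. A. Smirnov, Asymptotic expansion of Feynman integrals near threshold, Nucl. Phys. B 522 (1998).
\bibitem{BFP} C. Berkesch, J. Forsg{\aa}rd and M. Passare, Euler--Mellin integrals and $A$-hypergeometric functions, Michigan Math. J. 63 (2014).
\bibitem{EIS} M. Eckstein, B. Iochum and A. Sitarz, Heat trace and spectral action on the standard Podle\'s sphere, arXiv:1307.4188.
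\bibitem{Es} D. Essouabri, Singularit\'es des s\'eries de Dirichlet associ\'ees \`a des polyn\^omes de plusieurs variables et applications en th\'eorie analytique des nombres, Ann. Inst. Fourier 47 (1997).
\bibitem{He} K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on renormalization, Comm. Math. Phys. 2 (1966).
\bibitem{KKW} M. Kaneko, N. Kurokawa and M. Wakayama, A variation of Euler's approach to values of the Riemann zeta function, Kyushu J. Math. 57 (2003).
\bibitem{Ka} M. Katsurada, Asymptotic expansions of certain $q$-series and a formula of Ramanujan for specific values of the Riemann zeta-function, Acta Arith. 107 (2003).
\bibitem{KWY} K. Kawagoe, M. Wakayama and Y. Yamasaki, $q$-Analogues of the Riemann zeta, the Dirichlet $L$-functions, and a crystal zeta function, arXiv:math/0402135.
\bibitem{Le} H. Lee, Laplacians on $q$-deformations of compact semisimple Lie groups, arXiv:2410.00720.
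\bibitem{Ly} J. N. Lyness, An error functional expansion for $N$-dimensional quadrature with an integrand function singular at a point, Math. Comp. 30 (1976).
\bibitem{Ma1} M. Matassa, Non-commutative integration, zeta functions and the Haar state for $SU_q(2)$, arXiv:1310.7477.
\bibitem{Ma2} M. Matassa, An analogue of Weyl's law for quantized irreducible generalized flag manifolds, arXiv:1410.8029.
\bibitem{Sh} T. Shintani, On evaluation of zeta functions of totally real algebraic number fields at non-positive integers, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976).
\bibitem{Sp} E. R. Speer, Analytic renormalization, J. Math. Phys. 9 (1968).
\bibitem{TS} N. Tamang and P. Sarkar, Meromorphic continuation of a $q$-analogue of multiple zeta function, arXiv:2602.01052.
\bibitem{UN} K. Ueno and M. Nishizawa, Quantum groups and zeta-functions, arXiv:hep-th/9408143.
\bibitem{VH} P. Verlinden and A. Haegemans, An error expansion for cubature with an integrand with homogeneous boundary singularities, Numer. Math. 65 (1993).
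\bibitem{VY} C. Voigt and R. Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. 2264, Springer, 2020.
\bibitem{Y1} Y. Yamasaki, On $q$-analogues of the Barnes multiple zeta functions, Tokyo J. Math. 29 (2006).
\bibitem{Y2} Y. Yamasaki, Integral representations of $q$-analogues of the Barnes multiple zeta functions, Adv. Stud. Pure Math. 49 (2007).
\bibitem{Zh} J. Zhao, $q$-Multiple zeta functions and $q$-multiple polylogarithms, arXiv:math/0304448.
\end{thebibliography}
\end{document}
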